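\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Cops and Robbers on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meyniel's conjecture asserts that $O(\sqrt n)$ cops can catch a robber on any connected graph of order $n$. Pra{\l}at and Wormald verified it for the random graph $G(n,p)$ with average degree at least $(\frac12+\eps)\ln n$. We extend this to the whole strictly supercritical range: if $np\ge 1+\eps$, then asymptotically almost surely the giant component has cop number $O(\sqrt n)$. For $1+\eps\le np\le\ln n$ we also prove the lower bound $n^{1/2-o(1)}$. In particular, the exponent of the cop number is $\frac12$ for every constant average degree greater than one.
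\end{abstract}

\section{Introduction}

Cops and Robbers goes back to Nowakowski and Winkler \cite{NW} and Quilliot \cite{Q}, and in the version with several cops to Aigner and Fromme \cite{AF}. Some cops are placed on the vertices of a connected graph $G$, and then a robber picks his vertex. In each \emph{round}, every cop stays put or crosses one edge, and afterwards the robber does the same. Both sides see everything, and cops may share a vertex. The robber is \emph{caught} once he is on the same vertex as a cop. The \emph{cop number} $c(G)$ is the least number of cops that can force this to happen.

Meyniel's conjecture (see \cite{Frankl}) states that $c(G)=O(\sqrt n)$ for all connected graphs of order $n$. Its main test case has been the binomial random graph $G(n,p)$. Bollob\'as, Kun and Leader \cite{BKL} proved the bound $O(\sqrt n\ln n)$ for $np\ge2.1\ln n$, and {\L}uczak and Pra{\l}at \cite{LuPr} found the exponent of the cop number when $np$ is a power of $n$. The logarithm was then removed by Pra{\l}at and Wormald \cite{PW}. As usual, a.a.s.\ means with probability tending to $1$.

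\begin{theorem}[\cite{PW}]\label{thm:PW}
Let $\eps>0$ and $p(n-1)\ge(\frac12+\eps)\ln n$. Then a.a.s.\ every component of $G(n,p)$ has cop number $O(\sqrt n)$.
\end{theorem}

They proved the same bound for random regular graphs in \cite{PWreg}. Neither result covers the giant component of $G(n,p)$ at smaller densities, such as constant average degree. There, balls grow very unevenly. A positive proportion of the vertices have many more vertices around them than the average one has, and there are bare paths of logarithmic length. The best bound we know of in this range comes from the recent proof of the weak Meyniel conjecture by Erde \cite{Erde}.

\begin{theorem}[\cite{Erde}]
A connected graph of order $n$, diameter $D$ and maximum degree $\Delta$ has cop number $O(D\sqrt n\,\ln n\,\ln(\Delta+1))$.
\end{theorem}

For the sparse giant component this gives $O(\sqrt n\ln^2n\,\ln\ln n)$. Our Theorem~\ref{thm:upper} gives the conjectured bound $O(\sqrt n)$ whenever $np\ge1+\eps$. Our second result, Theorem~\ref{thm:lower}, is the lower bound $n^{1/2-o(1)}$ for $1+\eps\le np\le\ln n$. This was known from \cite{BKL} when $np\to\infty$. We do not treat the case $np=1+o(1)$.

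The upper bound uses a sampling lemma and the idea of repeated sampling from Hosseini, Knox and Mohar \cite{HKM}. They let a dense set of imaginary cops surround the robber, take the real cops to be a random sample of these, and repeat the procedure to cut down the robber's options. In their setting many imaginary cops are available for each task, so that sampling succeeds in every scenario. With only $O(\sqrt n)$ real cops, a sample misses a constant proportion of the robber's exits. We therefore sample again at each distance from his starting point. The exits that remain open are dominated by a subcritical branching process, so the sizes of the samples can decrease geometrically. The use of later teams to cover what earlier ones missed is also central to \cite{PW,PWreg}. Once few exits are left, we finish with the doubling argument of Lu and Peng \cite{LP} and Scott and Sudakov \cite{SS}. The lower bound uses a potential function for the robber, in the spirit of \cite{BKL,LuPr,BHMS}.

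\section{Territories of imaginary cops}

Throughout, $n$ is large and $\ell=\ln n$. For a vertex set $A$ of a graph $G$ of order $n$, let $B(A,t)$ be the set of vertices at distance at most $t$ from $A$. We use the Chernoff, Hoeffding and Azuma inequalities in their standard forms \cite{JLR}.

A vertex $x$ is \emph{guarded from round $t$} if, from the cops' move in round $t$ onwards, some cop stays on $x$ or next to it. A robber who ends round $t$ or a later round on $x$ is caught before he moves again. A cop starting in $B(x,t+1)$ can guard $x$ from round $t$. A \emph{team of density $d$} is a random set of cops, with one cop on each vertex independently with probability $d$.

Think of an imaginary cop on every vertex. The first lemma shares these cops out among the vertices that we want to guard, and then makes some of them real.

\begin{lemma}\label{lem:terr}
Let $b$ be a positive integer, and suppose that $|B(A',t+1)|\ge b|A'|$ for all $A'\subseteq A$. Then a team of density $d$ can guard a subset of $A$ from round $t$ in such a way that the vertices of $A$ are missed independently, each with probability at most $e^{-db}$.
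\end{lemma}

\begin{proof}
By Hall's theorem there are pairwise disjoint \emph{territories} $I_x\subseteq B(x,t+1)$, $x\in A$, each of size $b$. If the team has a cop in $I_x$, send him to guard $x$.
\end{proof}

When the balls are larger by a logarithmic factor, nothing is missed. The next lemma is essentially the sampling lemma of \cite{HKM,LP,SS}.

\begin{lemma}\label{lem:sample}
With probability $1-O(1/n)$, a team of density $d$ has at least $|A|$ cops in $B(A,t)$ for all sets $A$ and all $t\le\ell^2$ such that $|B(A,t)|\ge|A|\ell^2/d$.
\end{lemma}

\begin{proof}
For given $A\ne\emptyset$ and $t$, the failure probability is at most $e^{-|A|\ell^2/8}$. There are at most $n^a$ sets of size $a$, so the union bound applies.
\end{proof}

\section{Balls in sparse random graphs}

From now on $\eps\in(0,1]$ is fixed, $G=G(n,p)$, and
\[
1+\eps\le\lambda:=np\le\ell .
\]
Constants, including implicit ones, may depend on $\eps$ but not on $\lambda$. We use the following known facts. A.a.s.\ $G$ has maximum degree at most $\ell^2$, and it has a \emph{giant} component with $\Omega(n)$ vertices \cite{JLR}. A.a.s.\ every component has diameter at most $D\ell$, where $D$ is a constant \cite{CL,RW}.

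Although small balls are irregular, a ball that has become large enough grows at the expected rate.

\begin{lemma}\label{lem:growth}
There is a constant $\alpha\in(0,1)$ such that a.a.s.\ the following holds in $G$, and in every graph obtained from $G$ by deleting one vertex. If $A\neq\emptyset$, $u\le\ell^2$ and $|B(A,u)|\ge\ell^7|A|$, then for all $s\ge0$,
\[
\alpha\min\{\lambda^s|B(A,u)|,\,n\}\le|B(A,u+s)|\le\alpha^{-1}\lambda^s|B(A,u)| .
\]
\end{lemma}

\begin{proof}
Fix the deleted vertex, if any, and a set $A$ of size $a\le n/\ell^7$. Put $b_i=|B(A,i)|$, let $z_i$ be the number of vertices at distance exactly $i$ from $A$, and expose these levels in turn. Let $i_0$ be the first index with $z_{i_0}\ge a\ell^3$. We may assume that $i_0\le\ell^2$, as otherwise no $u$ satisfies the hypothesis. Then $b_{i_0-1}\le a\ell^5\le n/\ell^2$. Put $\beta=\eps/10$, and let $i_1$ be the first index $i\ge i_0$ with $\max\{b_i,\lambda z_i\}>\beta n$.

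For $i_0\le i<i_1$, the variable $z_{i+1}$ is conditionally binomial, and its mean $m_i$ satisfies
\[
\lambda z_i\Bigl(1-\frac{b_i+1}{n}-\frac{\lambda z_i}{n}\Bigr)\le m_i\le\lambda z_i .
\]
Put $\delta_i=(a\ell^2/z_i)^{1/2}$. As long as $z_i\ge a\ell^3$, we have $|z_{i+1}-m_i|\le\delta_im_i$ except with probability $2e^{-a\ell^2/6}$, and then $z_{i+1}\ge(1+\eps/2)z_i$. If none of these exceptions occurs, then $i_1-i_0=O(\ell)$, and the sums of $\delta_i$, of $(b_i+1)/n$ and of $\lambda z_i/n$ over $i_0\le i<i_1$ are all $O(1)$. Hence
\begin{equation}\label{eq:theta}
z_{i'}=\Theta(\lambda^{i'-i}z_i)\qquad\text{for } i_0\le i\le i'\le i_1 .
\end{equation}
Moreover $b_{i_1+1}\ge\beta n/4$, except with probability $e^{-\Omega(n)}$. Indeed, either $b_{i_1}>\beta n$, or $z_{i_1+1}$ has conditional mean at least $\beta n/2$. The total failure probability is $O(\ell)e^{-a\ell^2/6}$, which allows a union bound over $A$ and the deleted vertex.

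Now let $b_u\ge a\ell^7$, so that $u\ge i_0$ and $b_u\ge 2b_{i_0-1}$. If $u>i_1$, then $b_u=\Omega(n)$ and both inequalities are clear. Otherwise \eqref{eq:theta} gives $b_i=\Theta(z_i)=\Theta(\lambda^{i-u}b_u)$ for $u\le i\le i_1$, which settles the case $u+s\le i_1$. If $u+s>i_1$, then $b_{u+s}=\Theta(n)$ and $\lambda^sb_u=\Omega(\lambda b_{i_1})=\Omega(n)$.
\end{proof}

Let $\rho$ be the least integer with $\lambda^\rho\ge\ell^{10}$. Thus $\rho=O(\ln\ell)$ and $\lambda^\rho\le\ell^{11}$.

\begin{corollary}\label{cor:ball}
A.a.s.\ for every vertex $v$ and every $t\le\ell^2$ we have $|B(v,t)|\le\ell^{10}\lambda^t$. If also $t\ge\rho$, then $|B(v,t)|\le\alpha^{-1}\lambda^{t-\rho}\max\{|B(v,\rho)|,\lambda^\rho\}$.
\end{corollary}

\begin{proof}
We may assume that $|B(v,t)|\ge\ell^7$. Let $u$ be the least radius with $|B(v,u)|\ge\ell^7$. By the degree bound, $|B(v,u)|\le2\ell^9\le\lambda^\rho$. Apply Lemma~\ref{lem:growth} at radius $u$ for the first claim, and at radius $\max\{u,\rho\}$ for the second.
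\end{proof}

Let $Z_m$ be the size of generation $m$ in a Galton--Watson tree with Poisson offspring of mean $\lambda$. It is classical that the extinction probability is less than $1/\lambda$. We need the same for slow growth, uniformly in $\lambda$. Put
\[
\theta=\frac{\eps}{4(1+\eps)},\qquad \eta=\frac{\theta}{8},\qquad \gamma=1-\frac{\eta}{2}.
\]
Note that $\gamma\ge(1+\eps)^{-1/2}$, and so $\gamma\lambda\ge\sqrt\lambda$.

\begin{lemma}\label{lem:GW}
There is a constant $\delta>0$ such that $\Prob(Z_m<\delta\lambda^m)\le(1-\eta)/\lambda$ whenever $\lambda^m\ge1/\delta$.
\end{lemma}

\begin{proof}
The variance of $Z_m$ is at most $\lambda^{2m}/\eps$, so $\Prob(Z_m\ge\lambda^m/2)\ge\theta$ by the Paley--Zygmund inequality. Choose $\lambda_1$ such that $\lambda e^{-\theta\lambda/8}\le\frac12$ for all $\lambda\ge\lambda_1$.

Suppose first that $\lambda\ge\lambda_1$. The number of children of the root with at least $\lambda^{m-1}/2$ descendants in generation $m$ is Poisson with mean at least $\theta\lambda$. So $Z_m\ge\theta\lambda^m/4$, except with probability $e^{-\theta\lambda/8}\le1/(2\lambda)$.

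Now let $\lambda<\lambda_1$. Define $g(u)=1-e^{-\lambda u}$, $u_0=\theta$ and $u_{k+1}=g(u_k)$. Looking at the children of the root, we get by induction that $\Prob(Z_m\ge\lambda^{m-k}/2)\ge u_k$ for $m\ge k$. If $u\ge\theta$ and $g'(u)>1-\eta$, then
\[
g(u)=\int_0^ug'(u)e^{\lambda(u-v)}\,dv\ge(1-\eta)\Bigl(u+\frac{u^2}{2}\Bigr)\ge\Bigl(1+\frac\theta4\Bigr)u .
\]
Since $u_k\le1$, there is a constant $k_0$ such that $g'(u_k)\le1-\eta$ for some $k\le k_0$. For this $k$ and $m>k_0$,
\[
\Prob(Z_m<\lambda^{m-k-1}/2)\le1-u_{k+1}=g'(u_k)/\lambda\le(1-\eta)/\lambda .
\]
So we can take $\delta=\min\{\theta/4,\ \lambda_1^{-k_0-1}/2\}$.
\end{proof}

\section{Light vertices}

Call a vertex $v$ \emph{light} if $|B(v,\rho)|\le L\lambda^\rho$, where $L\ge1$ is the constant in the next lemma. The cops will attack only when the robber is on a light vertex. The lemma shows that he cannot avoid these.

\begin{lemma}\label{lem:light}
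For a suitable constant $L$, there is a.a.s.\ a set $X$ of at most $n^{1/4}$ vertices such that deleting $X$ and all light vertices from $G$ leaves a forest.
\end{lemma}

\begin{proof}
Put $m=\lfloor\ell/(10\ln\lambda)\rfloor$, and let $X$ consist of the vertices within distance $\rho$ of a cycle of length at most $m+2\rho+1$. The expected number of vertices on such cycles is $O(\lambda^{m+2\rho+1})=n^{1/10+o(1)}$. Balls of radius $\rho$ have $n^{o(1)}$ vertices, so a.a.s.\ $|X|\le n^{1/4}$.

Condition on the presence of a given path $P$ with $m$ edges, and let $z_k$ be the number of vertices at distance exactly $k$ from $P$. Put $y_0=90(m+1)$ and $y_{k+1}=(1+\lambda^{-k/2})\lambda y_k$. Then $90(m+1)\lambda^k\le y_k=O((m+1)\lambda^k)$. Given $z_k\le y_k$, the variable $z_{k+1}$ is dominated by a binomial variable of mean at most $\lambda y_k$. So it exceeds $y_{k+1}$ with probability at most
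\[
\exp(-\lambda^{1-k}y_k/3)\le\exp(-30\lambda(m+1))\le n^{-3}.
\]
The expected number of paths with $m$ edges is at most $n\lambda^m\le n^{1.1}$. Hence a.a.s.\ every such path satisfies $z_k\le y_k$ for all $k\le\rho$.

If $P$ avoids $X$, then $B(P,\rho)$ induces a tree. A vertex at distance $k$ from $P$ then lies in at most $2(\rho-k)+1$ of the balls $B(v,\rho)$ with $v\in P$. Therefore
\[
\sum_{v\in P}|B(v,\rho)|\le\sum_{k=0}^\rho(2(\rho-k)+1)y_k\le L(m+1)\lambda^\rho
\]
for a suitable constant $L$, and so $P$ contains a light vertex. Thus the graph left after the deletions has no path with $m$ edges. Any cycle in it would have length at most $m$, and would lie in $X$.
\end{proof}

\section{Thinning the exits}

Let $j$ be the largest integer with $\lambda^j\le\sqrt n$, and put $h=\lceil(\ln\ell)^3\rceil$. By the degree bound, balls of radius $h+\rho$ have $n^{o(1)}$ vertices. Also $\lambda^h$ and $\gamma^{-h}$ are $n^{o(1)}$.

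Fix a light vertex $r$, and let $\Sigma$ be the set of vertices at distance exactly $j$ from $r$. With $L_1=L/\alpha$, Corollary~\ref{cor:ball} gives
\begin{equation}\label{eq:lightball}
|B(r,j)|\le L_1\lambda^j\le L_1\sqrt n .
\end{equation}
Take the vertices $w\in\Sigma$ in a fixed order. From each of them grow a tree $T_w$ of depth at most $h+\rho$ by breadth-first search, adding only vertices that lie neither in $B(r,j)$ nor in an earlier tree. Let $F$ be the resulting forest, whose roots have depth $0$. Let $Y$ be the set of ends of those edges of $G$ that join two vertices of $F$ but do not belong to $F$.

A vertex $x$ of depth $i<h$ is \emph{good} if it has at least $\delta\lambda^\rho$ descendants of depth $i+\rho$. Good vertices are the ones that many cops can reach. Define
\[
\tau_0=\frac{\sqrt n}{\lambda^{j+1}}<1,\qquad \tau_i=\frac{\eta}{2\lambda}\quad(i\ge1).
\]
For $x$ of depth $i<h$, put $f(x)=\tau_i$ if $x$ is good and $f(x)=1$ otherwise. This will bound the probability that $x$ is left unguarded. For $v$ of depth at most $h$, let $\omega(v)$ be the product of $f(x)$ over the proper ancestors $x$ of $v$.

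\begin{lemma}\label{lem:forest}
A.a.s.\ for every light vertex $r$ we have $|Y|\le2n^{1/10}$ and
\[
\sum_{v\text{ of depth }i}\omega(v)\le5L_1\gamma^i\sqrt n\qquad(0\le i\le h).
\]
\end{lemma}

\begin{proof}
The case $i=0$ is \eqref{eq:lightball}, so let $i\ge1$. Consider first the same sum in a Poisson Galton--Watson tree. Its expectation is $\lambda^i$ times the expected value of $\omega(x_i)$ in the following random tree. We take a path $x_0\dots x_i$, and give each $x_k$ an independent Galton--Watson progeny in addition to the path. If $x_k$ is not good, then its additional progeny has fewer than $\delta\lambda^\rho$ members in generation $\rho$. These events are independent for different $k$. By Lemma~\ref{lem: GW}, the expectation is thus at most
\[
E_i:=\prod_{k=0}^{i-1}(\lambda\tau_k+1-\eta)\le(\lambda\tau_0+1)\gamma^{i-1}.
\]
Note that $L_1\lambda^jE_i\le2L_1\gamma^{i-1}\sqrt n\le4L_1\gamma^i\sqrt n$.

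Now fix $r$, expose the edges that meet $B(r,j-1)$, and suppose that \eqref{eq:lightball} holds. Grow the trees, exposing only pairs that consist of the current vertex and an unused vertex. Abandon a tree as soon as it has more than $n^{1/100}$ vertices. This never happens when the maximum degree is at most $\ell^2$.

At all times $O(n^{0.51})$ vertices have been used. So the conditional distribution of the number of children of a vertex is within total variation distance $n^{-0.48}$ of the Poisson distribution with mean $\lambda$. Let $W_w\in[0,n^{1/100}]$ be the contribution of $T_w$ to our sum, taken to be $0$ if $T_w$ is abandoned. Given the earlier trees, $W_w$ has mean at most $E_i+O(n^{-0.46})$. By Azuma's inequality,
\[
\sum_{w\in\Sigma}W_w\le L_1\lambda^jE_i+n^{0.4}\le5L_1\gamma^i\sqrt n,
\]
except with probability $e^{-n^{1/5}}$.

Every pair of vertices of $F$ that is not an edge of $F$ is either a known non-edge or still unexposed. The number of edges among these pairs is therefore dominated by a binomial variable of mean $O(n^{1.02}p)\le n^{0.03}$. It exceeds $n^{1/10}$ with probability at most $e^{-n^{1/10}}$. A union bound over $r$ and $i$ completes the proof.
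\end{proof}

\subsection{Sampling again and again}

We now fix a graph $G$ with all the properties established so far, so that only the cops are random. Suppose the robber is at a light vertex $r$ and the cops are about to move in round $1$. For $i=0,\dots,h-1$, the cops will guard some vertices of depth $i$ from round $j+i$. Let $V_i$ be the set of vertices of depth $i$ none of whose proper ancestors is guarded in this way. Put $a_i=6L_1\gamma^i\sqrt n$.

\begin{lemma}\label{lem:thin}
There is a placement of $O(\sqrt n)$ cops from which, for every light vertex $r$, they can ensure that $|V_i|\le a_i$ for $0\le i\le h$.
\end{lemma}

\begin{proof}
Let $K$ be a large constant. For $0\le i<h$, take a team $S_i^*$ of density $K\gamma^i/\sqrt n$, and teams $S_{i,q}$ of density $2^{-q}K\gamma^i/\sqrt n$ for $0\le q\le\ell$. All teams are independent. The expected number of cops is at most $3K\sqrt n/(1-\gamma)$, so with probability at least $\frac12$ there are $O(\sqrt n)$ of them. It remains to show that they succeed for a fixed $r$ with probability $1-o(1/n)$.

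Let $A$ be a set of at most $a$ good vertices of depth $i$. Different vertices of $A$ have different descendants, so every $A'\subseteq A$ satisfies $|B(A',\rho)|\ge\delta\lambda^\rho|A'|\ge\ell^7|A'|$. By Lemma~\ref{lem:growth},
\begin{equation}\label{eq:terr}
|B(A',j+i+1)|\ge|A'|\cdot\alpha\min\{\delta\lambda^{j+i+1},\,n/a\}.
\end{equation}
So Lemma~\ref{lem:terr} applies with $t=j+i$ and $b=\lfloor\alpha\min\{\delta\lambda^{j+i+1},n/a\}\rfloor$. Observe that the territories become larger as fewer vertices remain to be guarded.

We treat the depths in increasing order. Suppose that $|V_i|\le a_i$, and put
\[
a^*=\frac{n}{\delta\lambda^{j+i+1}}=n^{1/2-o(1)} .
\]
For $q=0,1,\dots$, as long as $4^{-q}a_i>a^*$, apply Lemma~\ref{lem:terr} with the team $S_{i,q}$ to the good vertices of $V_i$ that are still unguarded. Inductively there are at most $a=4^{-q}a_i$ of them. By \eqref{eq:terr}, each is missed with probability at most $\exp(-2^q\alpha K/(12L_1))\le e^{-3}$. So at most $a/4$ remain, except with probability $e^{-\Omega(a^*)}$. After at most $\ell$ such steps, at most $a^*$ good vertices of $V_i$ are unguarded.

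Apply Lemma~\ref{lem:terr} to these with the team $S_i^*$. They are missed independently, each with probability at most
\[
\exp\Bigl(-\frac{\alpha\delta K}{2}\cdot\frac{(\gamma\lambda)^i}{\tau_0}\Bigr)\le\tau_i .
\]
For $i=0$ the last inequality follows from $e^{-1/\tau_0}\le\tau_0$. For $i\ge1$ it follows from $(\gamma\lambda)^i\ge\sqrt\lambda$, as $K$ is large.

To follow the effect of this on later depths, let $i\le m\le h$. Let $\Phi_i(m)$ be the sum of $\prod_{k=i}^{m-1}f(x_k)$ over all descending paths $x_i\dots x_m$ in $F$ with $x_i\in V_i$. Thus $\Phi_m(m)=|V_m|$, and $\Phi_0(m)\le5L_1\gamma^m\sqrt n$ by Lemma~\ref{lem:forest}. For $i<m$ we can write
\[
\Phi_i(m)=\sum_{x\in V_i}f(x)w_x,\qquad \Phi_{i+1}(m)=\sum_{x\in V_i}\xi_xw_x ,
\]
where $0\le w_x\le n^{1/100}$ depends only on $F$, and $\xi_x$ indicates that $x$ is left unguarded. Given the teams used before $S_i^*$, the variables $\xi_x$ are independent, and $\xi_x$ has mean at most $f(x)$. By Hoeffding's inequality, $\Phi_{i+1}(m)\le\Phi_i(m)+n^{0.4}$ for all $m>i$, except with probability $e^{-n^{1/5}}$. If this has held at all depths up to $i$, then
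\[
|V_{i+1}|\le\Phi_0(i+1)+hn^{0.4}\le a_{i+1},
\]
and the induction continues.
\end{proof}

\section{The upper bound}

\begin{theorem}\label{thm:upper}
Let $\eps>0$ be fixed and $np\ge1+\eps$. Then a.a.s.\ every component of $G(n,p)$, and in particular the giant component, has cop number $O(\sqrt n)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:PW} we may assume that $np\le\ell$. Put
\[
s_q=2^q(h-1),\qquad t_q=j+1+s_q ,
\]
so that $t_0=j+h$ and $t_{q+1}=t_q+s_q$. Let $Q$ be the least $q\ge0$ with $t_q\ge D\ell$. Then $Q=O(\ln\ell)$. We use the following cops, discarding those placed outside the component on which the game is played:
\begin{itemize}[nosep]
\item one cop on each vertex of the set $X$ from Lemma~\ref{lem:light}, and one chaser;
\item the cops of Lemma~\ref{lem:thin};
\item teams $S'_0,\dots,S'_{Q-1}$ of density $1/(\ell\sqrt n)$, chosen to satisfy Lemma~\ref{lem:sample} and to have $O(\sqrt n)$ cops in total;
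\item a reserve of $C\sqrt n$ cops anywhere in the component, for a large constant $C$.
\end{itemize}

At first only the chaser moves. A robber who avoids $X$ and the light vertices is confined to a tree, where the chaser catches him. So we may assume that at some time he is at a light vertex $r$ with the cops to move. We count rounds from this moment. All sets below depend only on $r$ and on the placement of the cops, so every cop can set off at once.

The cops of Lemma~\ref{lem:thin} act as in that lemma. Put
\[
A_0=V_h\cup B(Y,h),\qquad R_0=B(r,j)\cup V_0\cup\dots\cup V_{h-1}\cup A_0 .
\]
Then $|R_0|=O(\sqrt n)$ and $|A_0|\le\sqrt n\,e^{-\Omega((\ln\ell)^3)}$. For $q=0,\dots,Q$ we will construct sets $A_q\subseteq R_q$ with $|A_q|\le\ell^{7q}|A_0|$ and the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item Until he is caught, the robber stays in $R_q$ up to the end of round $t_q$.
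\item Every vertex of $R_q$ with a neighbor outside $R_q$ lies in $A_q$ or is guarded from round $t_q$.
\end{enumerate}
As $Q=O(\ln\ell)$, the size bound implies $|A_q|\le\sqrt n/\ell^4$.

Consider $q=0$. A vertex of $F$ of depth at most $h$ that is not in $Y$ has no neighbors other than its neighbors in $F$ and, if it is a root, vertices of $B(r,j-1)$. This gives (ii). It also shows that a robber who has not visited $Y$ can leave $B(r,j)$ only along edges of $F$. He then reaches depth $i$ in round $j+i$ at the earliest, so he cannot get past a guarded vertex, and he stays in $R_0$. If he does visit $Y$, then this is in round $j$ or later, and he stays in $B(Y,h)$ up to round $t_0$. This gives (i).

Now let $q<Q$. Let $A'$ be a maximal, possibly empty, subset of $A_q$ with
\begin{equation}\label{eq:violator}
|B(A',t_q)|\le|A'|\,\ell^3\sqrt n .
\end{equation}
By maximality, no nonempty subset of $A_q\setminus A'$ satisfies this inequality. By Lemma~\ref{lem:sample} and Hall's theorem, the team $S'_q$ can occupy all of $A_q\setminus A'$ by round $t_q$ and remain there. Put
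\[
A_{q+1}=B(A',s_q),\qquad R_{q+1}=R_q\cup A_{q+1}.
\]
If $|A_{q+1}|>\ell^7|A'|$, then Lemma~\ref{lem:growth} and $\lambda^{t_q-s_q}=\lambda^{j+1}>\sqrt n$ give
\[
|B(A',t_q)|\ge\alpha\min\{|A'|\,\ell^7\sqrt n,\ n\}.
\]
This contradicts \eqref{eq:violator}, since $|A'|\le\sqrt n/\ell^4$. Hence $|A_{q+1}|\le\ell^7|A_q|$. By (i) and (ii), the robber can leave $R_q$ only after round $t_q$, and only from a vertex of $A'$. So he stays in $R_{q+1}$ up to round $t_q+s_q=t_{q+1}$. Property (ii) for $q+1$ holds because $A'\subseteq A_{q+1}$.

Finally, $|R_Q|\le C\sqrt n$ if $C$ is large enough, and $t_Q$ is at least the diameter of the component. So the reserve can occupy every vertex of $R_Q$ by round $t_Q$. By (i), the robber is caught.
\end{proof}

\section{The lower bound}

We return to the assumption $1+\eps\le\lambda\le\ell$. Fix $\xi\in(0,\frac1{10})$ and put
\[
J=\Bigl\lfloor\Bigl(\frac12-\xi\Bigr)\frac{\ell}{\ln\lambda}\Bigr\rfloor,\qquad b=\Bigl\lfloor\frac{\xi\ell}{\ln\lambda}\Bigr\rfloor .
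\]
In this section implicit constants may also depend on $\xi$. A walk is \emph{non-backtracking} if it never traverses the same edge in two consecutive steps. We first show that a cop has few ways to approach the robber.

\begin{lemma}\label{lem:walks}
A.a.s.\ any two vertices are joined by at most $\ell^{O(1)}$ non-backtracking walks of length at most $2J+1$.
\end{lemma}

\begin{proof}
Suppose that breadth-first search up to a given radius reaches $N$ vertices. Given the search forest, the number of further edges among them is dominated by a binomial variable with parameters $N^2$ and $p$. By Corollary~\ref{cor:ball}, balls of radius $b$ and $J$ have at most $n^{\xi+o(1)}$ and $n^{1/2-\xi+o(1)}$ vertices, respectively. So a union bound gives the following two facts a.a.s. Every ball of radius $b$ contains at most one cycle. For all $v$ and $x$, the set $B(\{v,x\},J)$ spans at most $2/\xi$ edges outside its search forest.

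A non-backtracking walk from $v$ to $x$ of length at most $2J+1$ stays in $B(\{v,x\},J)$. It consists of edges outside the forest and of paths in the forest between the ends of such edges, $v$ and $x$. Hence all these walks lie within one set of $O(\ell)$ vertices. Cut such a walk into $O(1)$ pieces of length at most $b$. There are $\ell^{O(1)}$ choices for the ends of the pieces. In a graph with at most one cycle, two vertices are joined by at most two non-backtracking walks of each length. So there are $O(\ell)$ choices for each piece.
\end{proof}

Next we give the robber many ways to run. Call a directed edge $(u,v)$ \emph{rich} if $|B_{G-u}(v,\rho)|\ge\alpha\lambda^\rho/4$, where the subscript indicates the graph in which the ball is taken.

\begin{lemma}\label{lem:rich}
A.a.s.\ the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item For every rich edge $(u,v)$ there are at least $\lambda^b/\ell^{11}$ paths of length $b$ in $G-u$ that start at $v$ and end with a rich edge.
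\item For every vertex $x$ of the giant component there is a rich edge $(u,v)$ in that component such that $v$ is at distance at least $2J+2$ from $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G'$ be $G$, or $G$ with one vertex deleted. Let $v\in V(G')$ and $t\le\ell^2$ be such that $N=|B_{G'}(v,t)|$ satisfies $\ell^7\le N\le n/\lambda^\rho$. Take a breadth-first search tree of $G'$ rooted at $v$, and write $w^-$ for the parent of $w$. The descendants of $w$ in the next $\rho$ generations lie in $B_{G-w^-}(w,\rho)$. So by Lemma~\ref{lem:growth},
\[
\sum_{w\text{ of depth }t}|B_{G-w^-}(w,\rho)|\ge|B_{G'}(v,t+\rho)|-N\ge\frac\alpha2\lambda^\rho N .
\]
The edges $(w^-,w)$ that are not rich contribute at most $\alpha\lambda^\rho N/4$ to this sum. Each term is at most $\ell^{10}\lambda^\rho$ by Corollary~\ref{cor:ball}. Hence at least $\alpha N/(4\ell^{10})$ of these edges are rich.

For (a), take $G'=G-u$ and $t=b$. Then $\alpha^2\lambda^b/4\le N\le\ell^{10}\lambda^b$ by Lemma~\ref{lem:growth} and Corollary~\ref{cor:ball}. For (b), take $G'=G$, the root $x$, and the least $t$ with $|B(x,t)|\ge n^{1-\xi}$. Then $t\le D\ell$ and $N\le2\ell^2n^{1-\xi}$. Moreover $t\ge2J+2$, because $|B(x,2J+1)|\le n^{1-2\xi+o(1)}$.
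\end{proof}

\begin{theorem}\label{thm:lower}
Let $\eps>0$ be fixed and $1+\eps\le np\le\ln n$. Then a.a.s.\ the giant component of $G(n,p)$ has cop number at least $n^{1/2-o(1)}$.
\end{theorem}

\begin{proof}
It suffices to show, for each fixed $\xi$, that the robber escapes from $k\le n^{1/2-4\xi}$ cops. The outcome on a connected graph does not depend on where the cops start, so let them all start at one vertex $x$. The robber starts at the vertex $v$ of a rich edge $(u,v)$ given by Lemma~\ref{lem:rich}(b).

Define an infinite random non-backtracking walk from $v$ as follows. From the current rich edge, choose uniformly one of the paths in Lemma~\ref{lem:rich}(a), follow it, and repeat from its last edge. Any $J$ consecutive steps contain at least $\lfloor J/b\rfloor-1$ complete paths. So, conditional on any initial segment, each given continuation of length $J$ has probability at most
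\[
\pi=(\ell^{11}/\lambda^b)^{\lfloor J/b\rfloor-1}\le n^{-1/2+3\xi+o(1)} .
\]
The robber will only take steps that have positive conditional probability for this walk.

At the end of each round, consider all non-backtracking walks of length $2J$ or $2J+1$ from the robber to a cop. Declare the first $J$ steps of each to be a \emph{forbidden} continuation. By Lemma~\ref{lem:walks}, at most $M=k\ell^{O(1)}$ continuations are forbidden in each round. Suppose the robber has so far followed a forbidden continuation, and $m$ of its steps remain. Its \emph{weight} is then $(1+1/J)^m$ times the conditional probability that the random walk takes these $m$ steps. Let $\Psi$ be the total weight. Initially $\Psi=0$.

If $\Psi<1$, no forbidden continuation has been completed. Averaging over the next step of the random walk, we see that some step multiplies the total weight of the existing continuations by at most $J/(J+1)$. The robber takes such a step. The new continuations add at most $eM\pi$. By induction, $\Psi\le(J+1)eM\pi<1$ at all times. So he never completes a forbidden continuation.

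Suppose that a cop is within distance $1$ of the robber at the end of some round $T$. Lift their two walks to the universal covering tree of the component, in such a way that the lifts are within distance $1$ at time $T$. At time $0$ their distance is at least $2J+2$, and it changes by at most $2$ in each round. So it equals $2J$ or $2J+1$ at the end of some round $t<T$. Of the path that joins them at that time, the robber follows exactly $i$ initial steps during the next $s=T-t$ rounds, where $i\le J-1$. As he never backtracks, at time $T$ he is at distance at least $(2J-i)+(s-i)$ from the position that the cop had at time $t$. The cop has made at most $s$ steps since then. So their distance at time $T$ is at least $2J-2i\ge2$, a contradiction. Hence the robber is never caught.
\end{proof}

The constant in Theorem~\ref{thm:upper} depends on $\eps$, and our proof does not cover the barely supercritical case $np=1+o(1)$. We have also not determined the factor $n^{o(1)}$ between the two bounds.

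\end{document}
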